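\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ka}{\kappa_\alpha}
\newcommand{\kb}{\kappa_\beta}

\begin{document}

\title{Two-sided estimates for the mixing coefficients of max-stable and max-infinitely divisible random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ be a continuous max-infinitely divisible random field with exponent measure $\mu$, and let $\beta$ be the absolute regularity coefficient between its restrictions to two disjoint closed sets. Dombry and Eyi-Minko bounded $\beta$ from above by an integral against $\mu$, and left open the question of a lower bound. For every max-stable field and all such sets, we prove that $|1/\beta-1/\kb|\leq 2e$, where $\kb$ is a variation norm of the effect of adding one function to two independent copies of $\eta$. Thus $\beta$ is comparable to $\min(1,\kb)$ with universal constants, and $\beta\sim\kb$ as soon as either tends to $0$. The strong mixing coefficient $\alpha$ satisfies an analogous estimate.

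Both results hold for all max-infinitely divisible fields after taking suprema over the exponent measures $r\mu$, $0<r\leq1$; for $\beta$ we show that these suprema cannot be dropped. As applications, we obtain sharper explicit upper bounds, the optimal asymptotic constants in terms of the pair extremal coefficient, and a necessary and sufficient condition for the absolute regularity of stationary max-stable sequences.
\end{abstract}

\section{Introduction}

Max-stable random fields are the limits of normalized pointwise maxima of independent copies of a field, which makes them the standard models for spatial extremes. They belong to the class of max-infinitely divisible (max-i.d.) fields. Up to marginal transformations, a continuous max-i.d. field is essentially the pointwise maximum of a Poisson process of functions, whose intensity $\mu$ is called the exponent measure; see Gin\'e, Hahn and Vatan \cite{GHV}.

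The qualitative theory of their dependence is well understood. After the work of Weintraub \cite{W} and Stoev \cite{S}, Kabluchko and Schlather \cite{KS} showed that ergodicity and mixing of a stationary max-i.d. process can be read from its bivariate distributions. The quantitative theory rests on a theorem of Dombry and Eyi-Minko \cite[Theorem 2.1]{DEM}: for disjoint closed sets $S_1,S_2$,
\begin{equation}\label{eq:DEM}
\beta(S_1,S_2)\leq 2\int\bbP[f\not<_{S_1}\eta,\ f\not<_{S_2}\eta]\,\mu(df),
\end{equation}
where $f\not<_S\eta$ means that $f(s)\geq\eta(s)$ for some $s\in S$. This inequality is used in central limit theorems and in statistical inference, see for instance \cite{DKS,KDR}. Its authors also bound from below the $\beta$-coefficient of the unobserved extremal functions. They remark that a lower bound for the field itself, and the sharpness of \eqref{eq:DEM}, are unclear. The lack of a lower bound is pointed out again by Dombry and Kabluchko \cite{DK}, and we know of no later result that supplies a matching one.

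In this paper we determine both $\alpha(S_1,S_2)$ and $\beta(S_1,S_2)$ for all max-stable fields, up to universal constants in general and up to a factor $1+o(1)$ when they are small. No assumption is made on the sets or on the exponent measure. Each coefficient is equivalent to a norm of one functional, which for given marginal laws is linear in the part of $\mu$ shared by $S_1$ and $S_2$. This norm plays the role that the Hilbert--Schmidt norm plays for Gaussian vectors \cite{IR,DMR}. In particular, \eqref{eq:DEM} is not sharp in general: its right-hand side can be infinite at all lags for a sequence with $\beta(n)=n^{-1+o(1)}$. We also show what remains true for general max-i.d. fields.

Our method does not use the coupling of \cite{DEM}. We regard distribution functions as elements of a Banach algebra, in which max-stability says that taking roots preserves distances. Two elementary devices from the theory of operator semigroups then give the two inequalities: the power series argument for holomorphic semigroups \cite[Section IX.10]{Y}, and the squaring identity familiar from zero--one laws for semigroups. For $\alpha$, the algebra property comes from Grothendieck's inequality, as in the bimeasure algebras of Graham and Schreiber \cite{GS}. The explicit bounds use the extremal functions of \cite{DEM,DEM2} and an isometry of Last and Molchanov \cite{LM}.

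Section 2 states the results and gives examples. The proofs are in Section 3, and the Appendix recalls two classical tools.

\section{Framework and results}

Let $T$ be a separable locally compact metric space. For closed $S\subset T$, let $\bbC_0(S)$ be the set of continuous functions $S\to[0,\infty)$ that are not identically zero. Let $\mu$ be a Borel measure on $\bbC_0(T)$ such that
\begin{equation}\label{eq:mu}
\mu\{f:\ \textstyle\sup_L f>\varepsilon\}<\infty\quad\text{for all compact $L\subset T$ and all $\varepsilon>0$.}
\end{equation}
Let $\Phi$ be a Poisson process with intensity $\mu$. The max-i.d. field with exponent measure $\mu$ is $\eta=\max_{\phi\in\Phi}\phi$, with $\max\emptyset=0$, and $\tilde\eta$ denotes an independent copy of it. The field is simple max-stable if $\mu(cA)=c^{-1}\mu(A)$ for $c>0$ and $\bbP[\eta(t)\leq y]=e^{-1/y}$. Any max-stable field with nondegenerate margins reduces to this case by marginal transformations, which do not affect mixing coefficients.

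Fix disjoint closed sets $S_1,S_2\subset T$. We write $f_i$ for the restriction of a function $f$ to $S_i$, $P_i$ for the law of $\eta_i$, and $P$ for the law of $(\eta_1,\eta_2)$. The mixing coefficients are
\[
\alpha=\sup_{A,B}|P(A\times B)-P_1(A)P_2(B)|,\qquad
\beta=\sup_C|P(C)-P_1\otimes P_2(C)|.
\]

Call \emph{test function} a function $H(x_1,x_2)$ that depends on finitely many of the indicators $1_{\{x(s)>y\}}$, $s\in S_1\cup S_2$, $y>0$. Put
\begin{align*}
w_H(f_1,f_2)=\bbE\big[&H(\eta_1\vee f_1,\tilde\eta_2\vee f_2)-H(\eta_1\vee f_1,\tilde\eta_2)\\
&-H(\eta_1,\tilde\eta_2\vee f_2)+H(\eta_1,\tilde\eta_2)\big]
\end{align*}
and
\begin{equation}\label{eq:Delta}
\Delta(H)=\int w_H(f_1,f_2)\,\mu(df).
\end{equation}
By \eqref{eq:mu}, the integrand vanishes outside a set of finite measure. For $H(x_1,x_2)=g(x_1)h(x_2)$ we have
\[
\Delta(g\otimes h)=\int u_gu_h\,d\mu,\qquad u_g(f)=\bbE[g(\eta_1\vee f_1)-g(\eta_1)],
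\]
with $u_h$ defined likewise on $S_2$. This is the first term of the Poisson chaos expansion of $\mathrm{Cov}[g(\eta_1),h(\eta_2)]$. We define, with suprema over test functions,
\[
\ka=\frac14\sup_{|g|,|h|\leq1}|\Delta(g\otimes h)|,\qquad
\kb=\frac12\sup_{|H|\leq1}|\Delta(H)|.
\]
These numbers may be infinite, and we set $1/\infty=0$. If $F$ and $F_0$ are the distribution functions of $P$ and $P_1\otimes P_2$, then $2\kb$ is simply the total variation of $F_0\log(F/F_0)$; see Lemma \ref{lem:ident}. That lemma also shows that each of $\alpha,\beta,\ka,\kb$ vanishes exactly when $\eta_1$ and $\eta_2$ are independent.

Finally, we denote by $\bar\alpha,\bar\beta,\bar\kappa_\alpha,\bar\kappa_\beta$ the suprema of the four coefficients over the fields with exponent measures $r\mu$, $0<r\leq1$. We can now state the main theorem.

\begin{theo}\label{th:main}
Suppose that $\eta_1$ and $\eta_2$ are not independent.
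\begin{itemize}
\item[i)] If $\eta$ is simple max-stable, then
\begin{equation}\label{eq:main}
-2e\leq\frac1\beta-\frac1{\kb}\leq4
\qquad\text{and}\qquad
\Big|\frac1\alpha-\frac1{\ka}\Big|\leq35.
\end{equation}
\item[ii)] For every max-i.d. field, \eqref{eq:main} holds for $\bar\alpha,\bar\beta,\bar\kappa_\alpha,\bar\kappa_\beta$.
\end{itemize}
\end{theo}

Since $\beta\leq1$ and $\alpha\leq1/4$, every simple max-stable field satisfies
\begin{equation}\label{eq:order}
\frac{1\wedge\kb}{5}\leq\beta\leq7(1\wedge\kb),\qquad
\frac{1\wedge\ka}{36}\leq\alpha\leq10(1\wedge\ka).
\end{equation}
Moreover, along any sequence of such fields and sets, $\beta\to0$ if and only if $\kb\to0$, and then $\beta=\kb+O(\kb^2)$. The same holds for $\alpha$. We do not claim that the numerical constants in \eqref{eq:main} are optimal.

It is natural to ask whether the estimate for $\beta$ in i) holds for all max-i.d. fields. It fails in both directions.

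\begin{prop}\label{prop:counter}
For every $\varepsilon>0$ there is a max-i.d. field on a finite set with $\kb<\varepsilon$ and $\beta>1-\varepsilon$, and there is one with $\beta<\varepsilon$ and $\kb>1/\varepsilon$.
\end{prop}

For a general max-i.d. field, the coefficient $\beta$ itself obeys the following estimates. Put
\[
a_i(f)=\bbP[f\not<_{S_i}\eta],\quad J=\int a_1a_2\,d\mu,\quad
M=\mu\{f:\ f\not<_{S_1}\eta,\ f\not<_{S_2}\eta\}.
\]
The bound \eqref{eq:DEM} reads $\beta\leq2\bbE[M]$. The events $\{f\not<_{S_i}\eta\}$ are decreasing in $\Phi$, so $J\leq\bbE[M]$ by the Harris--FKG inequality \cite[Chapter 20]{LP}.

\begin{theo}\label{th:id}
For every max-i.d. field,
\[
\beta\leq2J,\qquad\kb\leq2J,\qquad|\beta-\kb|\leq4\,\bbE[M^2].
\]
For every $b\in(0,1)$ there is a max-i.d. field with $\beta=2J=b$.
\end{theo}

The next result shows that $\kb$ can be much smaller than $J$ when the shared part of $\mu$ has a density, and that it is of order $J$ for max-linear fields. Let $\mu_i$ be the image of $\mu$ under $f\mapsto f_i$, restricted to $\bbC_0(S_i)$. Let $\mu_{12}$ be its image under $f\mapsto(f_1,f_2)$, restricted to $\bbC_0(S_1)\times\bbC_0(S_2)$.

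\begin{theo}\label{th:explicit}
\begin{itemize}
\item[i)] Let $\eta$ be max-i.d. and write $\mu_{12}=\mu'+\rho\cdot(\mu_1\otimes\mu_2)$, with any measure $\mu'\geq0$ and function $\rho\geq0$. For all $q\in[1,2]$,
\[
\kb\leq2\int a_1a_2\,d\mu'+\frac52\Big(\iint\rho^q\,a_1a_2\,d\mu_1d\mu_2\Big)^{1/q}.
\]
\item[ii)] Let $T$ be countable and discrete, and let $\eta(t)=\max_{j\geq1}c_j(t)Z_j$, where the $Z_j$ are independent unit Fr\'echet variables, $c_j\geq0$ and $\sum_jc_j\equiv1$. Then $J\leq\kb\leq2J$, and hence $J/(1+4J)\leq\beta\leq2J$ (the lower bound being $1/4$ if $J=\infty$).
\end{itemize}
\end{theo}

For two sites of a simple max-stable field, let $\theta=-\log\bbP[\eta(s_1)\vee\eta(s_2)\leq1]$ be the extremal coefficient. The bound of \cite[Corollary 2.2]{DEM} is $\beta\leq4(2-\theta)$. We obtain the best asymptotic constants on both sides.

\begin{cor}\label{cor:pair}
Let $\eta$ be simple max-stable, $S_i=\{s_i\}$ and $\chi=2-\theta$. Uniformly over all such fields, as $\chi\to0$,
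\[
e^{-1}\chi-O(\chi^2)\leq\beta\leq(1+e^{-1})\chi+O(\chi^2),
\]
and both constants are optimal. For Brown--Resnick fields \cite{KSH}, $\beta\sim\chi/e$ when the value of the variogram at $s_2-s_1$ tends to infinity.
\end{cor}

We turn to stationary sequences. For $T=\bbZ$, we write $\alpha(n),\beta(n),\kb(n),J(n)$, etc., for the quantities attached to $S_1=(-\infty,0]$ and $S_2=[n,\infty)$. The sequence is strongly mixing if $\alpha(n)\to0$ and absolutely regular if $\beta(n)\to0$. In the max-stable case, Theorem \ref{th:main} shows that these properties are equivalent to $\ka(n)\to0$ and $\kb(n)\to0$ respectively. The second condition reduces to a finiteness condition.

\begin{theo}\label{th:reg}
A stationary simple max-stable sequence is absolutely regular if and only if it is ergodic and $\kb(n)<\infty$ for some $n\geq1$.
\end{theo}

By \cite{KS}, ergodicity means here that the extremal coefficient at lag $n$ tends to $2$ in Ces\`aro mean. We end with two examples, whose assertions are proved in Section \ref{sec:ex}.

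\begin{ex}\label{ex:mm}
Let $c_0\geq c_1\geq\dots\geq0$ have sum $1$, let $(Z_j)_{j\in\bbZ}$ be independent unit Fr\'echet variables, and consider the moving maximum $\eta(t)=\max_{k\geq0}c_kZ_{t-k}$. Then
\[
\eta\text{ is absolutely regular}\iff\sum_{k\geq1}c_k\log k<\infty.
\]
If $c_k\asymp k^{-b}$ with $b>1$, then $\beta(n)\asymp n^{1-b}\log n$.
\end{ex}

\begin{ex}\label{ex:pairs}
Let $b>1$ and $p_j=cj^{-b}$, with $c$ such that $\sum_{j\geq1}p_j=1/4$. Define
\[
\eta(s)=\tfrac12Z_s\vee\max_{t\neq s}p_{|t-s|}Z_{s,t},\qquad s\in\bbZ,
\]
where the unit Fr\'echet variables $Z_s$ and the pairs $(Z_{s,t},Z_{t,s})$, $s<t$, are all independent, and $\bbP[Z_{s,t}\leq1/x,\ Z_{t,s}\leq1/y]=e^{-x-y+R(x,y)}$. We compare
\[
R^{(1)}(x,y)=\tfrac12\min(x,y)\qquad\text{and}\qquad R^{(2)}(x,y)=\frac{xy}{x+y}.
\]
Since $R^{(1)}(1,1)=R^{(2)}(1,1)$, the two sequences have the same extremal coefficients of all orders. For both, $J(n)\asymp n^{2-b}$ if $b>2$ and $J(n)=\infty$ if $b\leq2$. For $R^{(1)}$ we have $\beta(n)\asymp1\wedge J(n)$. For $R^{(2)}$ and every $b>1$, there is $c'>0$ such that
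\[
c'n^{1-b}\leq\alpha(n)\leq\beta(n)\leq n^{1-b+o(1)}.
\]
When $1<b\leq2$, the second sequence is therefore absolutely regular and the first is not. No criterion in terms of extremal coefficients alone can replace Theorem \ref{th:reg}.
\end{ex}

\section{Proofs}

\subsection{Two norms on distribution functions}

Let $\cY$ be the set of maps $y:S_1\cup S_2\to(0,\infty]$ that are finite at only finitely many points. A \emph{grid} is a finite product set $\Gamma=\prod_sY_s\subset\cY$ with $\infty\in Y_s$ for all $s$. It is a lattice, and it splits as $\Gamma_1\times\Gamma_2$ according to $S_1$ and $S_2$. For a function $x\geq0$, let $[x]$ be the least element of $\Gamma$ above $x$. Then $[x\vee x']=[x]\vee[x']$, and the test functions are the functions of $[x]$ for some grid.

For any $G:\cY\to\bbR$, M\"obius inversion gives a unique signed measure $G_\Gamma$ on $\Gamma$ such that $\sum_{z\leq y}G_\Gamma(z)=G(y)$ for $y\in\Gamma$. If $G(y)=\bbP[\xi\leq y]$, then $G_\Gamma$ is the law of $[\xi]$. Since $z\vee z'\leq y$ if and only if $z\leq y$ and $z'\leq y$,
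\begin{equation}\label{eq:conv}
(GG')_\Gamma=G_\Gamma*G'_\Gamma,
\end{equation}
where $*$ denotes the image of the product measure under $(z,z')\mapsto z\vee z'$. Define
\[
\|G\|_\beta=\sup_\Gamma\sum_{z\in\Gamma}|G_\Gamma(z)|,\qquad
\|G\|_\alpha=\sup_\Gamma\sup_{|g|,|h|\leq1}\Big|\sum_{z\in\Gamma}G_\Gamma(z)g(z_1)h(z_2)\Big|.
\]
Let $K<1.783$ be the real Grothendieck constant.

\begin{lem}\label{lem:norm}
Let $N=\|\cdot\|_\beta$ or $N=K^2\|\cdot\|_\alpha$. Then $N$ is a norm with values in $[0,\infty]$. It is lower semicontinuous under pointwise convergence, invariant under $G\mapsto G(c\,\cdot)$ for $c>0$, and satisfies $N(GG')\leq N(G)N(G')$.
\end{lem}

\begin{proof}
$N$ is a supremum of seminorms, each depending on finitely many values of $G$, and these vanish simultaneously only if $G=0$. Dilations permute the grids. This gives all assertions but the last, which for $\|\cdot\|_\beta$ is clear from \eqref{eq:conv}.

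For $\|\cdot\|_\alpha$, Theorem \ref{th:GT} gives
\[
G_\Gamma(z_1,z_2)=\sqrt{p(z_1)}\,B(z_1,z_2)\sqrt{q(z_2)},
\]
with probability vectors $p,q$ and a matrix $B$ of Euclidean operator norm $\|B\|\leq K\|G\|_\alpha$. Write $G'_\Gamma$ in the same way. Then $G_\Gamma\otimes G'_\Gamma$ has this form with $p\otimes p'$, $B\otimes B'$ and $q\otimes q'$. The integral of $g(z_1\vee z_1')h(z_2\vee z_2')$ against it is therefore at most $\|B\otimes B'\|=\|B\|\,\|B'\|$ in absolute value. By \eqref{eq:conv}, $\|GG'\|_\alpha\leq K^2\|G\|_\alpha\|G'\|_\alpha$.
\end{proof}

For $y\in\cY$, let
\begin{gather*}
F(y)=\bbP[\eta_1\leq y_1,\ \eta_2\leq y_2],\qquad F_0(y)=\bbP[\eta_1\leq y_1]\,\bbP[\eta_2\leq y_2],\\
\tau(y)=\mu\{f:\ f_1\not\leq y_1,\ f_2\not\leq y_2\}.
\end{gather*}
The void probabilities of $\Phi$ and \eqref{eq:mu} show that $F_0>0$, $\tau<\infty$ and $F=F_0e^\tau$.

\begin{lem}\label{lem:ident}
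We have $\|F-F_0\|_\beta=2\beta$, $\|F-F_0\|_\alpha=4\alpha$, $\|F_0\tau\|_\beta=2\kb$ and $\|F_0\tau\|_\alpha=4\ka$.
\end{lem}

\begin{proof}
The events determined by grids form an algebra generating the Borel $\sigma$-field, on each factor and on the product. This gives the first identity. It also gives the second, because the supremum of the covariance over $|g|,|h|\leq1$ can be restricted to $g=2\cdot1_A-1$ and $h=2\cdot1_B-1$. Next, on a grid $\Gamma$, put
\[
\nu_f=(\delta_{[f_1]}-\delta_{[0]})\otimes(\delta_{[f_2]}-\delta_{[0]}).
\]
This vanishes for $f$ outside a set of finite $\mu$-measure, and
$\nu_f\{z\leq y\}=1_{\{f_1\not\leq y_1,\,f_2\not\leq y_2\}}$ for $y\in\Gamma$. Hence $\tau_\Gamma=\int\nu_f\,\mu(df)$. By \eqref{eq:conv}, the integral of a test function $H$ against $(F_0\tau)_\Gamma$ is $\Delta(H)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Replacing $\mu$ by $r\mu$ turns $(F,F_0,\tau)$ into $(F^r,F_0^r,r\tau)$. In the simple max-stable case these are the values of $(F,F_0,\tau)$ at $y/r$. By dilation invariance, the four coefficients then do not depend on $r$, so it suffices to prove ii).

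Let $N$ be either norm of Lemma \ref{lem:norm}. For $0<t\leq1$, set
\[
d(t)=\sup_{0<r\leq1}N\big(F_0^r(e^{rt\tau}-1)\big),\qquad
D=\sup_{0<r\leq1}N(rF_0^r\tau).
\]
These are positive since $\tau\not\equiv0$, and $d(1)$ is finite. We claim that
\begin{equation}\label{eq:abstract}
-e\leq\frac1{d(1)}-\frac1D\leq2.
\end{equation}
By Lemma \ref{lem:ident}, the pair $(d(1),D)$ is $2(\bar\beta,\bar\kappa_\beta)$ for the first norm and $4K^2(\bar\alpha,\bar\kappa_\alpha)$ for the second. As $4eK^2<35$, the theorem follows from \eqref{eq:abstract}.

The left inequality is trivial if $eD\geq1$, so assume $eD<1$. We expand the exponential and share $F_0^r$ equally among the factors $\tau$. Pointwise on $\cY$,
\[
F_0^r(e^{r\tau}-1)=\sum_{k\geq1}\frac{k^k}{k!}\Big(\frac rkF_0^{r/k}\tau\Big)^k .
\]
Since $(1+1/k)^k\leq e$, induction gives $k^k/k!\leq e^{k-1}$. By Lemma \ref{lem:norm},
\[
d(1)\leq\sum_{k\geq1}e^{k-1}D^k=\frac D{1-eD},
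\]
which is the left inequality.

For the right inequality, we apply $2(u-1)=(u^2-1)-(u-1)^2$ to $u=e^{rt\tau/2}$:
\[
2F_0^r(e^{rt\tau/2}-1)=F_0^r(e^{rt\tau}-1)-\Big[F_0^{r/2}(e^{(r/2)t\tau}-1)\Big]^2 .
\]
Hence $2d(t/2)\leq d(t)+d(t)^2$. In particular $d(t)$ is finite for all $t=2^{-j}$, and for these values
\[
\frac1{d(t/2)}\geq\frac2{d(t)(1+d(t))}\geq\frac2{d(t)}-2.
\]
The numbers $v_j=2^{-j}/d(2^{-j})$ thus satisfy $v_{j+1}\geq v_j-2^{-j}$, so that $v_j\geq1/d(1)-2$ for all $j\geq0$. Finally $2^jF_0^r(e^{r2^{-j}\tau}-1)\to rF_0^r\tau$ pointwise, and lower semicontinuity gives $D\leq\liminf_j1/v_j$. Therefore $1/D\geq1/d(1)-2$. \qed

\subsection{Proof of Proposition \ref{prop:counter} and Theorem \ref{th:id}}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Take $S_i=\{s_{i1},\dots,s_{in}\}$, and let $\mu$ give mass $\lambda$ to the indicator function of each pair $\{s_{1j},s_{2j}\}$. Put $q=e^{-\lambda}$. The event that $x(s_{1j})=x(s_{2j})$ for all $j$ shows that
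\[
\beta\geq1-\big(1-2q(1-q)\big)^n.
\]
The $j$th atom contributes to \eqref{eq:Delta} only when $\eta(s_{1j})=\tilde\eta(s_{2j})=0$, so $\kb\leq2n\lambda q^2$. With $n=\lceil e^{3\lambda/2}\rceil$ and $\lambda\to\infty$, we get $\beta\to1$ and $\kb\to0$.

Now take $\lambda=\log2$. Then $\Delta(H)=\lambda\bbE[H(\eta_1,\tilde\eta_2)\sum_j\sigma_j]$, where the $\sigma_j=(2\eta(s_{1j})-1)(2\tilde\eta(s_{2j})-1)$ are independent uniform signs. Hence $\kb=\frac\lambda2\bbE|\sum_j\sigma_j|\to\infty$ as $n\to\infty$. Add to $\mu$ an atom of mass $\log(1/p)$ at the function $2\cdot1_{S_1}$, where $0<p<1\wedge\varepsilon$. With probability $1-p$ this function occurs in $\Phi$, and then $\eta_1\equiv2$ whatever the other points are. Both $P-P_1\otimes P_2$ and $\Delta$ are thus multiplied by $p$. So $\beta\leq p$, while still $\kb\to\infty$.
\end{proof}

For a finite set $S\subset T$ and a function $x\geq0$, define
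\[
A_S(x)=\{f:\ f(s)\geq x(s)\text{ and }f(s)>0\text{ for some }s\in S\}.
\]
This set decreases with $x$. If $f\notin A_S(x)$ then $f\leq x$ on $S$. Also, $f\in A_S(x\vee f)$ if and only if $f\in A_S(x)$.

\begin{proof}[Proof of Theorem \ref{th:id}]
\emph{The bound $\beta\leq2J$.} By Lemma \ref{lem:ident}, $\beta$ is the supremum of its values over finite subsets, and $J$ increases with the sets. So we may assume that $S_1,S_2$ are finite. Let $E_i$ be the restriction of $\Phi$ to $A_{S_i}(\eta)$. It is a finite configuration whose maximum on $S_i$ is $\eta_i$. Let $\tilde E_2$ be the corresponding configuration for $\tilde\eta$.

For a finite configuration $\psi$, write $A_i(\psi)=A_{S_i}(\max\psi)$, and call $\psi$ $i$-admissible if all its points lie in $A_i(\psi)$. A finite subconfiguration $\psi$ of $\Phi$ equals $E_i$ exactly when it is $i$-admissible and $\Phi-\psi$ has no point in $A_i(\psi)$. Let $\Lambda=\sum_n\mu^{\otimes n}/n!$, viewed as a measure on finite configurations. By the Mecke formula \eqref{eq:mecke}, $E_i$ has $\Lambda$-density $e^{-\mu(A_i(\psi))}$ on the $i$-admissible configurations; this formula is known from \cite{DEM2,LM}.

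Call a pair $(\psi_1,\psi_2)$ compatible if each $\psi_i$ is $i$-admissible, $\psi_1$ has no point in $A_2(\psi_2)$, and $\psi_2$ has no point in $A_1(\psi_1)$. A compatible pair of subconfigurations of $\Phi$ is disjoint. It equals $(E_1,E_2)$ exactly when $\Phi-\psi_1-\psi_2$ has no point in $A_1(\psi_1)\cup A_2(\psi_2)$. On compatible pairs, $(E_1,E_2)$ therefore has $\Lambda\otimes\Lambda$-density
\[
e^{-\mu(A_1(\psi_1)\cup A_2(\psi_2))}\geq e^{-\mu(A_1(\psi_1))}e^{-\mu(A_2(\psi_2))},
\]
so its law dominates that of $(E_1,\tilde E_2)$ there. It follows that
\begin{align*}
\beta&\leq\bbP[(E_1,\tilde E_2)\text{ is not compatible}]\\
&\leq\bbE\big[E_1(A_{S_2}(\tilde\eta))\big]+\bbE\big[\tilde E_2(A_{S_1}(\eta))\big]\\
&=2\int\bbP[f\in A_{S_1}(\eta)]\,\bbP[f\in A_{S_2}(\eta)]\,\mu(df)\leq2J,
\end{align*}
where the equality is again \eqref{eq:mecke}.

\emph{The case of equality.} Take two sites, and let $\mu$ be the image of Lebesgue measure on $(0,\lambda)$ under $u\mapsto(u,u)$. Then $2J=2\int_0^\lambda e^{2(u-\lambda)}du=1-e^{-2\lambda}$. The diagonal has probability $1$ under $P$ and $e^{-2\lambda}$ under $P_1\otimes P_2$, so $\beta=2J$.

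\emph{The bound $\kb\leq2J$.} The random variable defining $w_H$ vanishes unless $f\not<_{S_1}\eta$ and $f\not<_{S_2}\tilde\eta$. Hence
\begin{equation}\label{eq:L1}
|w_H|\leq4a_1a_2\qquad\text{for }|H|\leq1,
\end{equation}
and the bound follows.

\emph{The second order estimate.} For $0\leq t\leq1$, the function $F_t=F_0e^{t\tau}=F^tF_0^{1-t}$ is a distribution function, so $Q_t=(F_t)_\Gamma$ is a probability on any grid $\Gamma$. Taylor's formula and \eqref{eq:conv} give
\[
(F-F_0-F_0\tau)_\Gamma=\int_0^1(1-t)\iint Q_t*\nu_f*\nu_{f'}\,\mu(df)\mu(df')\,dt.
\]
We have $\delta_z*\nu_f=0$ if $f_1\leq z_1$ or $f_2\leq z_2$. So $Q_t*\nu_f*\nu_{f'}$ has total variation mass at most $16\,Q_t(B_1\times B_2)$, where $B_i=\{z_i:\ f_i\not\leq z_i,\ f'_i\not\leq z_i\}$. The sets $B_i$ are decreasing, whence
\[
\frac{d}{dt}Q_t(B_1\times B_2)=\int\sum_zQ_t(z)\prod_{i=1}^2\big(1_{B_i}(z_i\vee[f''_i])-1_{B_i}(z_i)\big)\,\mu(df'')\geq0.
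\]
We may thus replace $Q_t$ by $Q_1$, and $\iint Q_1(B_1\times B_2)\,\mu(df)\mu(df')\leq\bbE[M^2]$. This gives $\|F-F_0-F_0\tau\|_\beta\leq8\bbE[M^2]$, and Lemma \ref{lem:ident} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{th:explicit} and Corollary \ref{cor:pair}}

The next lemma is the dual form of the variance identity for Poisson hulls of Last and Molchanov \cite{LM}. We include the short proof. We set $0/0=0$, noting that $u_g=0$ wherever $a_1=0$.

\begin{lem}\label{lem:bessel}
For any test function $g$ of $x_1$, we have $\int u_g^2/a_1\,d\mu_1\leq\bbE[g(\eta_1)^2]$.
\end{lem}

\begin{proof}
Let $g$ depend on the finite set $S\subset S_1$. Let $\varphi$ be a bounded measurable function of $f_1$, vanishing outside a set of finite $\mu$-measure. Put
\[
v(\Phi,f)=\varphi(f)1_{\{f\in A_S(\eta)\}},\qquad
U=\sum_{\phi\in\Phi}v(\Phi-\delta_\phi,\phi)-\int v(\Phi,f)\,\mu(df).
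\]
Since $g(\eta_1\vee f_1)=g(\eta_1)$ for $f\notin A_S(\eta)$, formula \eqref{eq:mecke} gives $\bbE[g(\eta_1)U]=\int\varphi u_g\,d\mu$. Expanding the square and using \eqref{eq:mecke} for one and two points,
\[
\bbE[U^2]=\int\bbE[v(\Phi,f)^2]\,\mu(df)+\iint\bbE[\nabla_{f'}v(f)\,\nabla_fv(f')]\,\mu(df)\mu(df'),
\]
where $\nabla_{f'}v(f)=v(\Phi+\delta_{f'},f)-v(\Phi,f)$. If $\nabla_{f'}v(f)\neq0$, then $f'(s)>f(s)\geq\eta(s)$ for some $s\in S$. In that case $f'\in A_S(\eta\vee f)\subset A_S(\eta)$, so $\nabla_fv(f')=0$. The double integral therefore vanishes, and
\[
\Big(\int\varphi u_g\,d\mu_1\Big)^2\leq\bbE[g(\eta_1)^2]\int\varphi^2a_1\,d\mu_1.
\]
Take for $\varphi$ the restrictions of $u_g/a_1$ to an exhausting sequence of sets of finite measure on which it is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
i) By Lemma \ref{lem:bessel}, the map $g\mapsto u_g/\sqrt{a_1}$, defined on test functions, is a contraction from $L^2(P_1)$ to $L^2(\mu_1)$. The same holds on $S_2$. The tensor product of two Hilbert space contractions is a contraction, and every test function $H$ is a finite sum of products. Hence
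\begin{equation}\label{eq:L2}
\iint\frac{w_H^2}{a_1a_2}\,d\mu_1d\mu_2\leq\bbE[H(\eta_1,\tilde\eta_2)^2]\leq1\qquad\text{for }|H|\leq1.
\end{equation}
Let $c=(\iint\rho^qa_1a_2\,d\mu_1d\mu_2)^{1/q}$. If $c=0$, the claim follows from \eqref{eq:L1}, so assume $0<c<\infty$. Then
\[
\iint_{\{\rho>c\}}\rho\,a_1a_2\,d\mu_1d\mu_2\leq c,\qquad
\iint_{\{\rho\leq c\}}\rho^2a_1a_2\,d\mu_1d\mu_2\leq c^2.
\]
In $\Delta(H)=\int w_H\,d\mu_{12}$, use \eqref{eq:L1} for $\mu'$ and for the part $\{\rho>c\}$. For the part $\{\rho\leq c\}$, use \eqref{eq:L2} and the Cauchy--Schwarz inequality. This gives $|\Delta(H)|\leq4\int a_1a_2\,d\mu'+5c$.

ii) In view of Theorems \ref{th:main} and \ref{th:id}, only $\kb\geq J$ remains. The coefficient $\kb$ increases with the sets, and $J$ is the increasing limit of its values on finite subsets. So let $S_1,S_2$ be finite. Then $J\leq\int a_1\,d\mu\leq|S_1|$. By \eqref{eq:L1}, formula \eqref{eq:Delta} defines a finite signed Borel measure of total mass zero, and $\kb=\sup_C\Delta(1_C)$. Take
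\[
C=\bigcup\big\{x:\ x(s_1)/c_j(s_1)=x(s_2)/c_j(s_2)\big\},
\]
the union being over all $j$ and $(s_1,s_2)\in S_1\times S_2$ with $c_j(s_1)c_j(s_2)>0$. In each of the last three terms of $w_{1_C}$, the two components are independent and at least one has atomless one-dimensional marginals. These terms therefore vanish. The measure $\mu$ is carried by the functions $f=rc_j$. For such $f$, the pair $(\eta_1\vee f_1,\tilde\eta_2\vee f_2)$ lies in $C$ whenever $f\not<_{S_1}\eta$ and $f\not<_{S_2}\tilde\eta$. Thus $\Delta(1_C)\geq J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
By Theorem \ref{th:main}, it is enough to prove the assertions for $\kb$. With $g=2\cdot1_{[0,2]}-1$ we find $\Delta(g\otimes g)=4(F_0\tau)(2,2)=2\chi/e$, so $\kb\geq\chi/e$.

For the upper bound, use the variables $x_i=1/y_i$. By homogeneity of $\mu$, there is a measure $\sigma$ on $(0,\infty)^2$ with
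\[
\tau=\int\min(ax_1,bx_2)\,\sigma(da,db),\qquad\chi=\int\min(a,b)\,\sigma(da,db).
\]
Let $G=e^{-x_1-x_2}\min(ax_1,bx_2)$. The signed measure $\partial_1\partial_2G$ has total mass zero. It is the sum of a positive measure of mass $ab/(a+b)$ on the line $ax_1=bx_2$ and of the density
\[
e^{-x_1-x_2}\big(a(x_1-1)1_{\{ax_1<bx_2\}}+b(x_2-1)1_{\{ax_1>bx_2\}}\big).
\]
Integrating the positive part gives
\begin{equation}\label{eq:atom}
\frac12\|G\|_\beta=\frac{ab}{a+b}\Big(1+\frac{be^{-a/b}+ae^{-b/a}}{e(a+b)}\Big)\leq(1+e^{-1})\min(a,b).
\end{equation}
The triangle inequality yields $\kb\leq(1+e^{-1})\chi$. For the pair $(\varepsilon Z_1\vee(1-\varepsilon)Z_2,\,Z_1)$ we have $\sigma=\delta_{(\varepsilon,1)}$, and \eqref{eq:atom} shows that $\kb/\chi\to1+e^{-1}$ as $\varepsilon\to0$.

Finally, consider a Brown--Resnick field, and let $v$ be the variance of the underlying Gaussian increment between $s_1$ and $s_2$. In the variables $u_i=\log f(s_i)$, the measure $\mu_{12}$ has density
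\[
\frac{e^{-u_1}}{\sqrt{2\pi v}}\,e^{-(u_2-u_1+v/2)^2/(2v)}
=\frac{c_v}4\,e^{-(u_1+u_2)/2}\,e^{-(u_1-u_2)^2/(2v)},\qquad c_v=\frac{4e^{-v/8}}{\sqrt{2\pi v}}.
\]
As $v\to\infty$, this density divided by $c_v$ increases to $\frac14e^{-(u_1+u_2)/2}$. The function $a_1a_2=\exp(-e^{-u_1}-e^{-u_2})$ is integrable against the limit. By monotone convergence and \eqref{eq:L1}, $\chi/c_v\to1$ and $F_0\tau/c_v\to e^{-x_1-x_2}\sqrt{x_1x_2}$ in the norm $\|\cdot\|_\beta$. The norm of the limit is $(2\max_x\sqrt xe^{-x})^2=2/e$. Hence $\kb\sim\chi/e$.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}

An absolutely regular sequence is ergodic, and $\kb(n)<\infty$ as soon as $\beta(n)<1/4$ by Theorem \ref{th:main}. The converse combines Theorem \ref{th:main} with a tail argument in the spirit of Berbee \cite{B}.

Let $\eta',\eta''$ be independent copies of $\eta$. For $t\in[0,1]$, let $R_t$ be the law of
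\[
\big(t\eta\vee(1-t)\eta',\ t\eta\vee(1-t)\eta''\big),
\]
a simple max-stable field on $\bbZ\times\{1,2\}$. Both components have the law of $\eta$, and $R_0$ is the product of these laws. An ergodic max-i.d. sequence is weakly mixing \cite[Theorem 1.2]{KS}. Hence $(\eta,\eta',\eta'')$ is ergodic under the shift, and so is each $R_t$.

Let $\cG_m$ be the $\sigma$-field generated by the coordinates in $(-\infty,-m]\times\{1\}$ and $[m,\infty)\times\{2\}$. For these two sets, the field with law $R_t$ has the same function $F_0$ as $\eta$, and $\tau$ is replaced by $t\tau$. Its coefficient $\kb$ is therefore $t\kb(2m)$, while its coefficient $\beta$ is
\[
b_m=\sup_{C\in\cG_m}|R_t(C)-R_0(C)|.
\]
Choose $t\in(0,1]$ with $7t\kb(n)<1$. By \eqref{eq:order}, $b_m<1$ for $2m\geq n$. The reverse martingale theorem, applied to the densities with respect to $(R_t+R_0)/2$, shows that $b_m$ decreases to the same supremum taken over $\cG=\bigcap_m\cG_m$. So $R_t$ and $R_0$ are not mutually singular on $\cG$.

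Suppose that $R_t(C)\neq R_0(C)$ for some $C\in\cG$. The shift preserves $\cG$, so the event that the ergodic averages of $1_C$ converge to $R_t(C)$ lies in $\cG$. It has probability $1$ under $R_t$ and $0$ under $R_0$, a contradiction. Hence $b_m\to0$. Two applications of \eqref{eq:order} give $\kb(2m)\to0$ and then $\beta(2m)\to0$. \qed

\subsection{Proofs for Examples \ref{ex:mm} and \ref{ex:pairs}}\label{sec:ex}

Below, $c$ and $C$ are positive constants that may depend on the model and may change from line to line.

\begin{proof}[Proof for Example \ref{ex:mm}]
By Theorem \ref{th:explicit} ii), $\beta(n)\asymp1\wedge J(n)$. The variables $X_t=1/\eta(t)$ and $\tilde X_t=1/\tilde\eta(t)$ are standard exponential. Integrating over each ray of $\mu$ gives
\[
J(n)=\sum_{j\geq0}\bbE\min\Big(\max_{-j\leq s\leq0}c_{s+j}X_s,\ \sup_{t\geq n}c_{t+j}\tilde X_t\Big).
\]
With $L_m=\sup_{t\geq m}c_t\tilde X_t$, stationarity yields
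\begin{equation}\label{eq:Jmm}
\sum_{m\geq n}\bbE\min(c_0X_0,L_m)\leq J(n)\leq\sum_{m\geq n}\bbE[L_m].
\end{equation}

The maximum of $k$ standard exponential variables has mean at most $1+\log k$, whatever their dependence. For $2^i\leq m<2^{i+1}$ we thus have $\bbE[L_m]\leq\sum_{l\geq i}(1+l)c_{2^l}$, and so
\[
J(2^i)\leq2\sum_{l\geq i}(1+l)2^lc_{2^l}.
\]
This tends to $0$ if $\sum c_k\log k<\infty$. It also gives $J(n)\leq Cn^{1-b}\log n$ for $n\geq2$ if $c_k\asymp k^{-b}$.

For the lower bound, put $\chi(\ell)=\sum_{k\geq\ell}c_k$. Let $2\leq\ell\leq\sqrt m$ be an integer, and set $x=\min(\log\ell,1/\chi(\ell))$. Consider the sites $t_i=m+i\ell\leq2m$, $1\leq i\leq\ell$. The events
\[
B_i=\Big\{\max_{k<\ell}c_kZ_{t_i-k}\leq1/x\Big\}
\]
are independent, with probability at least $e^{-x}\geq1/\ell$. So one of them occurs with probability at least $1-e^{-1}$. The event $\{\max_{k\geq\ell}c_kZ_{t_i-k}\leq1/x\}$ is independent of $(B_{i'})_{i'\geq i}$ and has probability at least $e^{-1}$. Decomposing according to the last $i$ for which $B_i$ occurs, we get $\bbP[L_m\geq c_{2m}x]\geq e^{-1}(1-e^{-1})$. Since $c_{2m}x\leq(\log m)/(2m)\leq1$ and $X_0$ is independent of $L_m$,
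\begin{equation}\label{eq:low}
\bbE\min(c_0X_0,L_m)\geq c\,c_{2m}\min\big(\log\ell,1/\chi(\ell)\big).
\end{equation}
If $c_k\asymp k^{-b}$, the choice $\ell=\lfloor\sqrt m\rfloor$ gives $J(n)\geq cn^{1-b}\log n$.

Suppose finally that $\eta$ is absolutely regular, so that $J(n)<\infty$ for some $n$. Let $\ell_0=2$, $\ell_{j+1}=2\ell_j^2$ and $\chi_j=\chi(\ell_j)$. Then $\log\ell_j\asymp2^j$, and
\[
\sum_{m:\,\ell_j\leq2m<\ell_{j+1}}c_{2m}\geq\tfrac12(\chi_j-\chi_{j+1}).
\]
For these $m$, apply \eqref{eq:low} with $\ell=\ell_{j-1}$. By \eqref{eq:Jmm}, the numbers $\varepsilon_j=(\chi_j-\chi_{j+1})/(2^{-j}+\chi_{j-1})$ are summable. For large $j$, therefore,
\[
\chi_j=\sum_{i\geq j}\varepsilon_i(2^{-i}+\chi_{i-1})\leq\sum_{i\geq j}2^{-i}\varepsilon_i+\tfrac14\chi_{j-1}.
\]
Multiplying by $2^j$ and summing gives $\sum_{j\leq k}2^j\chi_j\leq C+\frac12\sum_{j\leq k}2^j\chi_j$ for all $k$. Hence $\sum_j2^j\chi_j<\infty$, and $\sum_{k\geq2}c_k\log k\leq\sum_j\chi_j\log\ell_{j+1}<\infty$.
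\end{proof}

\begin{proof}[Proof for Example \ref{ex:pairs}]
The measure $\mu_{12}$ is carried by pairs of functions supported at single sites $s\leq0$ and $t\geq n$. In the coordinates $x=1/f(s)$ and $y=1/f(t)$, it equals $p_{t-s}\,\partial_x\partial_yR$, and $a_1a_2=e^{-x-y}$. So $J(n)$ is a positive constant times $\sum_{j\geq n}(j-n+1)p_j$, which gives its stated order. For $R^{(1)}$ the sequence is max-linear, and Theorem \ref{th:explicit} ii) applies.

For $R^{(2)}$ we have $\partial_x\partial_yR=2xy/(x+y)^3\leq1/(2(x+y))$. Because of the terms $Z_s/2$, each $\mu_i$ dominates $\frac12dx$ on the functions supported at any given site. Hence $\mu_{12}=\rho\cdot(\mu_1\otimes\mu_2)$ with $\rho\leq2p_{t-s}/(x+y)$. The function $(x+y)^{-q}e^{-x-y}$ is integrable for $q<2$. For $\max(1,2/b)<q<2$, Theorem \ref{th:explicit} i) gives
\[
\kb(n)\leq C_q\Big(\sum_{j\geq n}jp_j^q\Big)^{1/q}\leq C_q'\,n^{2/q-b}.
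\]
By \eqref{eq:order}, $\beta(n)\leq n^{1-b+o(1)}$.

For the lower bound, let $\gamma=\varepsilon/\sqrt n$ and $g=\sin\Sigma$, where
\[
\Sigma(x)=\gamma\sum_{-n<s\leq0}\big(1_{\{x(s)>1\}}-(1-e^{-1})\big).
\]
Define $h$ in the same way with the sites $n\leq t<2n$. The covariance of the indicators at lag $j\geq1$ is $e^{-2}(e^{p_j/2}-1)$, which is summable, so $\bbE[\Sigma(\eta)^2]\leq C\varepsilon^2$. Let $f_1$ be supported at one site $s$. Then $u_g(f)=0$ unless $-n<s\leq0$ and $f(s)>1$. In that case, the inequality $\sin(z+\gamma)-\sin z\geq\gamma(1-z^2-\gamma^2)$ gives
\[
u_g(f)=\bbE\big[\big(\sin(\Sigma(\eta)+\gamma)-\sin\Sigma(\eta)\big)1_{\{\eta(s)\leq1\}}\big]\geq\gamma(e^{-1}-C\varepsilon^2).
\]
The same holds for $u_h$. Fixing $\varepsilon$ small enough, we obtain
\[
4\ka(n)\geq\int u_gu_h\,d\mu\geq\frac cn\sum_{-n<s\leq0}\ \sum_{n\leq t<2n}p_{t-s}\geq cn^{1-b},
\]
and \eqref{eq:order} concludes.
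\end{proof}

\appendix
\section{Auxiliary results}

\subsection{The Mecke formula}

Let $\Phi$ be a Poisson process with $\sigma$-finite intensity $\mu$. For every $k\geq1$ and every nonnegative measurable $G$,
\begin{equation}\label{eq:mecke}
\bbE\sum_{\phi_1,\dots,\phi_k}G\Big(\phi_1,\dots,\phi_k,\Phi-\sum_{i=1}^k\delta_{\phi_i}\Big)
=\int\bbE[G(\mathbf f,\Phi)]\,\mu^{\otimes k}(d\mathbf f).
\end{equation}
The sum runs over ordered $k$-tuples of distinct points of $\Phi$, repeated points being treated as distinct. See \cite[Chapter 4]{LP}.

\subsection{Grothendieck's theorem}

We use the factorization form of the theorem and Krivine's bound on the constant. Both can be found in Pisier's survey \cite{P}.

\begin{theo}\label{th:GT}
There is a constant $K\leq\pi/(2\log(1+\sqrt2))<1.783$ with the following property. Let $(m_{ij})$ be a finite real matrix such that $|\sum m_{ij}g_ih_j|\leq1$ whenever all $|g_i|,|h_j|\leq1$. Then there are probability vectors $p,q$ such that, for all real vectors $g,h$,
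\[
\Big|\sum_{i,j}m_{ij}g_ih_j\Big|\leq K\Big(\sum_ip_ig_i^2\Big)^{1/2}\Big(\sum_jq_jh_j^2\Big)^{1/2}.
\]
\end{theo}

\end{document}
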